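# Quantum entanglement between an atom and a hot molecule

Claude

*Autonomous unpublished manuscript*

Single molecules have been entangled with single atoms in an ion trap [1] and in optical tweezers [2]. Both experiments begin with the molecule in one known quantum state and drive transitions of known frequency. These conditions are hard to meet for most molecules, whose population is spread over many states with unassigned spectra. Here we show theoretically that neither condition is needed. Using only the force that far-off-resonant light exerts on a molecular ion, we construct a sequence that produces an atom–molecule Bell pair from an unknown molecular state, with a number of gates independent of species and temperature. Its fidelity approaches the largest value this force allows, which is 0.978 for an unprepared, ideally controlled $^{40}\mathrm{CaH}^+$ ion at 300 K. A second sequence produces entanglement of any dimension $d$ in a sufficiently hot rotor. The light exposure it needs grows as $\sqrt d\,T^{1/4}$ with the rotational temperature $T$, and we prove that this scaling is optimal. Entangling a hot molecule in this way takes quadratically less light than finding out which level it occupies.

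Lin, Leibrandt, Leibfried and Chou entangled $^{40}\mathrm{Ca}^+$ with two rotational qubits of $^{40}\mathrm{CaH}^+$, with fidelities 0.87(3) and 0.76(3) [1]. Their starting state holds about 1% of the room-temperature population and is selected by heralding [3]. A neutral atom and a polar molecule have since reached 0.77(3) after correction for preparation and measurement errors [2], and recent proposals [4,5] aim at much smaller errors, for example a few times $10^{-3}$ [5]. All of these use specified molecular states. Other gates tolerate thermal *motion* [6,7], but do not by themselves give a Bell pair from a thermal *internal* state. Optical forces can read out molecular states [8], and binary searches can prepare one state out of many with a logarithmic number of measurements when the level structure is known [9,10].

Mixedness does not itself forbid entanglement [11], and qubits can be encoded in thermal states of a known harmonic oscillator [12,13]. Those encodings are the closest precedents for our approach. A molecule poses a different problem, because its angular momentum and its coupling to the light are unknown and vary from level to level. We combine the phase gate of Mur-Petit et al. [6] with periodic encodings in the spirit of ref. [14], quantum signal processing [15] and fixed-point amplification [16,17]. The new results are the sequences, their guarantees uniform over molecular levels, and the matching lower bound.

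Consider an atomic ion and a molecular ion in one trap. In the absence of static fields, each molecular level $\gamma$ is a multiplet of total angular momentum $F=F_\gamma$. Far-off-resonant light polarized along $\mathbf n$ couples to the polarizability, which acts within this level as

$$Q_{\mathbf n}=s_\gamma+\kappa_\gamma\,\frac{(\mathbf n\cdot\mathbf F)^2}{F(F+1)}.\tag{1}$$

The real numbers $s_\gamma$ and $\kappa_\gamma$ are expressed in a fixed unit of polarizability and need not be known. For $F=0$ the second term is absent. Levels with $F\le1/2$ or $\kappa_\gamma=0$ are called *dark*, since $Q_{\mathbf n}$ is constant on them. The shared motion provides the gate (see Methods)

$$\exp(i\theta\,G\otimes Q_{\mathbf n}),\qquad \|G\|\le1,\tag{2}$$

where $G$ is an atomic observable. A protocol consists of such gates with any polarizations, operations on the atom including detection and reset, and classical feed-forward. Its *exposure* $A$ is the largest value of $\sum|\theta|$ in any run. At fixed trap parameters and atomic force, $A$ is proportional to the light fluence on the molecule.

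As in ref. [1], entanglement is characterized by mapping the molecular information onto another carrier. A *decoder* is an operation on the molecule and fresh ancillas, with a $d$-level output. It may use the classical record of the run, but it does not touch the entangled atom. We write $\mathcal F_d$ for the fidelity of the atom and this output with

$$|\Phi_d\rangle=\frac1{\sqrt d}\sum_{j=0}^{d-1}|j\rangle|j\rangle ,$$

averaged over all runs, with no postselection. Separable atom–molecule states have $\mathcal F_d\le1/d$.

A special case shows the mechanism. Suppose that $F\ge1$ is a known integer and $\kappa$ is known, and take $\mathbf n=(\hat{\mathbf x}+\hat{\mathbf z})/\sqrt2$. The atom can control $V=e^{i\pi F_z^2}=e^{i\pi F_z}$ and $U=e^{i\pi F_n^2}=e^{i\pi F_n}$, and $U^\dagger VU=e^{i\pi F_x}$ commutes with $V$. Two Ramsey measurements can herald the subspace with $V=1$ and $e^{i\pi F_x}=-1$, which contains about a quarter of the multiplet. Since $U$ maps this subspace to one with $V=-1$, one controlled $U$ creates an exact Bell pair, however mixed the state within the subspace is.

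When $F$ and $\kappa$ are unknown, we choose the gate strengths at random. From the resulting $V$ and $U$ we build an operator $M$ that moves the molecule from one window of eigenphases of $V$ to an almost disjoint window. Then $M^2\approx0$, so $M$ acts like the raising operator of a qubit. Its strength is unknown, but we prove that the average strength is bounded below by a universal constant. Testing and amplifying $M$ gives the following result.

**Result 1.** *Let $\Theta>0$, $0<\varepsilon\le1/10$ and $\lambda=\ln(1/\varepsilon)$. Call a level accessible if*

$$F\ge1\quad\text{and}\quad|\kappa|\,\Theta\ge\max\big(152,\,7\sqrt F\big).\tag{3}$$

*There is a randomized sequence for a four-level atom, depending only on $\Theta$ and $\varepsilon$, such that for every molecule and every initial molecular state*

$$\mathcal F_2\ge1-\tfrac12P_\Theta-\varepsilon ,\tag{4}$$

*where $P_\Theta$ is the population of inaccessible levels. The sequence and its decoder together use at most $c_1\lambda^3\ln\lambda$ gates (2), each with $|\theta|\le\Theta$, where $c_1$ is a universal constant.*

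The decoder also needs no spectroscopy. The pair can therefore be verified with one atom, which is measured, reset and then used in the decoder.

For $^{40}\mathrm{CaH}^+$ treated as a rigid rotor, $\kappa=-1/2$ in every level, in units of the polarizability anisotropy (see Methods). The single choice $\Theta=304$ covers all levels with $1\le F\le471$. At 300 K the dark levels hold 4.4% of the population, so the bound (4) approaches 0.978 as $\varepsilon\to0$. The unsuccessful runs are flagged, and the fidelity of the others tends to one.

The many states of a hot molecule also leave room for more than a qubit. Call a molecular state *isotropic* if it is a mixture, with weights $p_\gamma$, of the maximally mixed states of the levels. Thermal states are isotropic.

**Result 2.** *For $\varepsilon,\eta\in(0,1)$ there is a constant $c_2(\varepsilon,\eta)$ with the following property. For each $d\ge2$ and all sufficiently large $F_0$, one sequence for a $d$-level atom gives $\mathcal F_d\ge1-\varepsilon$ for every isotropic state on levels with $\eta F_0\le F\le F_0$ and $\eta\le|\kappa|\le1$. It consists of at most $\log_2(c_2d)$ Ramsey measurements and one further gate, and*

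$$A\le c_2\sqrt{dF_0}.\tag{5}$$

The threshold for $F_0$ depends on $d$, $\varepsilon$ and $\eta$. The decoder in Result 2 is an explicit operation on the molecule, which we do not compile into gates.

No protocol built from the gates (2) has a better scaling. An isotropic state is a mixture of spin coherent states, whose angular momentum spread is of order $\sqrt F$. The light has to deform them by more than this spread. The same scale separates classical from quantum behaviour in coarse-grained spin measurements [18].

**Result 3.** *For an isotropic initial state, every protocol of exposure $A$ and every decoder satisfy*

$$\mathcal F_d\le\frac12+\sum_{\gamma:\,F_\gamma\ge1}p_\gamma\min\left\{\frac12,\ \frac{|\kappa_\gamma|A}{\sqrt{(d-1)(F_\gamma+1)}}\right\}.\tag{6}$$

*Moreover, take two maximally mixed levels with equal $s$ and $\kappa$ and angular momenta $F\ge1$ and $F+1$. Their measurement records differ by at most $4|\kappa|A/(F+2)$ in total variation distance.*

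Equations (4) and (6) show that for any isotropic state the supremum of $\mathcal F_2$ is exactly $1-P_{\rm dark}/2$, where $P_{\rm dark}$ is the dark population.

The results also fix the cost at high temperature. Take a rigid rotor of the $\mathrm{CaH}^+$ type with rotational constant $B$. As $T\to\infty$, the ratio $F/\sqrt{k_BT/hB}$ has the limiting density $2xe^{-x^2}$. All but an arbitrarily small part of the population thus lies in a range $[\eta F_0,F_0]$ with $F_0\propto\sqrt{k_BT/hB}$. By (5) and (6), the least exposure for any fixed fidelity strictly between $1/2$ and $1$ is

$$A_{\min}\asymp\sqrt d\,\left(\frac{k_BT}{hB}\right)^{1/4}\qquad(T\to\infty),\tag{7}$$

with constants that depend only on that fidelity. Telling neighbouring levels apart instead requires an exposure of order $(k_BT/hB)^{1/2}$.

These are theorems about an ideal model, and they do not improve any measured fidelity. The model assumes the Lamb–Dicke regime, adjustable polarization, resolved molecular levels and negligible Zeeman precession of the molecule. It leaves out blackbody transitions, collisions, photon scattering and technical noise. Result 3 does not restrict protocols that drive molecular resonances, such as that of ref. [1]. The constant $c_1$ given by our proof is far too large to serve as an experimental design, and finding short sequences for particular molecules remains open.

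In summary, a molecular ion with a tensor light shift can be entangled with an atom without being prepared in a pure state and without knowledge of its spectrum. For a Bell pair, the number of gates does not grow with the number of populated states. For a hot rotor, the necessary exposure is determined up to constant factors in both temperature and entanglement dimension.

## 1 Methods

Within one level we write $N=2F+1$, $\|X\|$ for the operator norm, and $\|X\|_2^2=\mathrm{tr}(X^\dagger X)/N$. All gates conserve $\gamma$ and commute with the free molecular evolution, which can therefore be ignored.

### 1.1 The gate and the parameters of $^{40}\mathrm{CaH}^+$

Two beams polarized along $\mathbf n$, with a frequency difference equal to a mode frequency $\omega$, shift the molecular energy in proportion to

$$(\mathbf n\cdot\boldsymbol\alpha\cdot\mathbf n)\,[1+\cos(\Delta\mathbf k\cdot\mathbf r-\omega t)].$$

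For weak light that is not resonant with a level spacing, only the part within each level matters. The symmetric polarizability tensor $\boldsymbol\alpha$ has ranks 0 and 2, so the Wigner–Eckart theorem gives (1).

Non-interfering beams with the two orthogonal polarizations turn the static term into a constant on each level, because $Q_x+Q_y+Q_z$ is such a constant. The oscillating term produces a displacement $\mathcal D(iuQ_{\mathbf n})$ of the mode, with $u$ proportional to the fluence. Together with an atomic displacement $\mathcal D(u'G)$, the Weyl relation gives

$$\mathcal D(-iuQ_{\mathbf n})\,\mathcal D(-u'G)\,\mathcal D(iuQ_{\mathbf n})\,\mathcal D(u'G)=\exp(2iuu'\,G\otimes Q_{\mathbf n}).$$

This is a geometric phase gate [6,19] and does not depend on the motional state.

For a linear rotor, $Q_z$ is a constant plus the squared cosine of the angle between the molecular axis and $z$. In the rotational manifold $J$, the latter is a constant minus $2m_J^2/[(2J-1)(2J+3)]$. Coupling to the proton spin gives $F=J\pm\frac12$ and

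$$\langle m_J^2\rangle=m^2\Big(1\mp\frac2{2J+1}\Big)+\frac14 .$$

For both signs the coefficient of $m^2$ in $Q_z$ is $-1/[2F(F+1)]$. Hence $\kappa=-1/2$. The squared cosine averages to $1/3$ over each level, so $s$ is also the same in all levels.

With $B=142.5$ GHz [1] and $T=300$ K we have $hB/k_BT=0.0228$ and a rotational partition function of 44.2. The dark levels are $J=0$ and $(J,F)=(1,\frac12)$, with total population $(1+e^{-0.0456})/44.2=0.044$.

### 1.2 Construction of the raising operator

We use atomic states $|S\rangle,|D\rangle,|D_+\rangle,|D_-\rangle$, of which only $|S\rangle$ fluoresces. In $^{40}\mathrm{Ca}^+$ the last three can be sublevels of $D_{5/2}$. All gates in Result 1 have $G=|S\rangle\langle S|$.

Draw a uniformly random Cartesian frame and set $\mathbf n=(\hat{\mathbf x}+\hat{\mathbf z})/\sqrt2$. Independently draw $a,b$ uniformly from $[0,\Theta]$ and $\varphi$ uniformly from $[0,2\pi]$. Put

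$$V=e^{i(aQ_z+\varphi)},\qquad U=e^{ibQ_{\mathbf n}}.$$

Let $f(x)$ be the probability that a binomial variable with $r$ trials and success probability $\sin^2(x/2)$ is at most $r/4$. This is an even trigonometric polynomial of degree at most $r$, with values in $[0,1]$. It satisfies

$$f(x)\ge1-x^2,\qquad f(x)f(x+\pi)\le\nu:=e^{-r/8}.\tag{8}$$

The first bound follows from Markov's inequality. The second follows from Hoeffding's inequality, since one of $\sin^2(x/2)$ and $\cos^2(x/2)$ is at least $1/2$. Define polynomials $g_\pm$ of degree at most $2r$ by

$$g_+(e^{ix})=e^{irx}f(x),\qquad g_-(e^{ix})=e^{irx}f(x+\pi).$$

We use Corollary 5 of Motlagh and Wiebe [15]. It states that if a polynomial $g$ of degree $j$ has $|g|\le1$ on the unit circle, then $j$ controlled-$V$ gates, interleaved with rotations of the control qubit, realize a unitary whose top-left block is $g(V)$. The rotations depend only on $g$.

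Realize $g_+$ on the states $\{S,D_+\}$, apply $U$ controlled on $S$, and then realize $g_-$ on $\{S,D_-\}$. The product $W$ uses at most $4r+1$ gates and acts trivially on $|D\rangle$. By (8),

$$M:=\langle S|W|S\rangle=g_-(V)\,U\,g_+(V),\qquad\|M^2\|\le\nu .\tag{9}$$

Write $t=M^\dagger M$. We amplify $M$ with Grover's recursion [16], viewed as a transformation of singular values [17]. Let $\Gamma$ multiply $|S\rangle$ by $e^{i\pi/3}$, and set $W_1=W$ and $W_{3L}=W_L\Gamma W_L^\dagger\Gamma W_L$. For $M_L=\langle S|W_L|S\rangle$, expanding the product gives

$$M_{3L}=M_L\big(i\sqrt3-e^{i\pi/3}M_L^\dagger M_L\big).$$

Since $x\,|i\sqrt3-e^{i\pi/3}x|^2=1-(1-x)^3$, induction shows that

$$M_L=Mq_L(M^\dagger M)=q_L(MM^\dagger)M$$

for a polynomial $q_L$ with $x|q_L(x)|^2=1-(1-x)^L$. In particular $|q_L|^2\le L$ on $[0,1]$. For every power $L$ of three, therefore,

$$M_L^\dagger M_L=1-(1-t)^L,\qquad\|M_L^2\|\le L\nu .\tag{10}$$

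### 1.3 Average strength of the raising operator

We prove that, in every accessible level and for every $r$,

$$\mathbb E\ \mathrm{tr}(t)/N\ \ge\ \tau:=1/41472 .\tag{11}$$

Put $Y_0=F_z^2$, $Y_1=F_n^2$ and $\Lambda=|\kappa|\Theta/[F(F+1)]$. Up to phases, $V=e^{i\alpha Y_0}$ and $U=e^{i\beta Y_1}$, with $\alpha$ and $\beta$ uniform on $[0,\Lambda]$. The sign of $\kappa$ does not affect the estimates. Condition (3) gives $\Lambda F^2\ge76$.

Draw $\beta$, and then draw eigenvalues $m,m'$ of $F_z$ with probability $|\langle m'|U|m\rangle|^2/N$. Let $\Delta=m'^2-m^2$. Averaging over $\varphi$ gives $\mathbb E\,\mathrm{tr}(t)/N=\mathbb E\,\chi(\alpha\Delta)$, where

$$\chi(y)=\frac1{2\pi}\int_{-\pi}^{\pi}f(x)^2f(x+y+\pi)^2\,dx .$$

The function $\chi$ is nonnegative, even and $2\pi$-periodic. Its mean on each interval $[j\pi,(j+1)\pi]$ is $(\int f^2/2\pi)^2$, which by (8) is at least $(8/15\pi)^2>1/36$. If $\Lambda|\Delta|\ge\pi$, such intervals cover at least half of $[0,\Lambda|\Delta|]$, and the average over $\alpha$ is at least $1/72$. It thus suffices to prove

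$$\Pr\big(\Lambda|\Delta|\ge\pi\big)\ge1/576.\tag{12}$$

*The commutator.* Let $C=[Y_0,Y_1]$. Then $C=(i/\sqrt2)\{F_z,\{F_n,F_y\}\}$. The inner anticommutator is a difference of two squared spin components, so $\|C\|\le\sqrt2F^3$.

With $j=2m+1$ one finds $\langle m+1|C|m\rangle=j^2\sqrt{N^2-j^2}/8$. Keeping only these elements and their transposes, and summing over $j=-(N-2),-(N-4),\dots,N-2$, gives

$$\|C\|_2^2\ge\frac1{32N}\sum_jj^4(N^2-j^2)=\frac{(N^2-1)(N^2-4)(3N^2-20)}{1680}\ge\frac{F^6}9 .$$

For $F=1$ the middle expression is $1/6$. For $F\ge3/2$ its three factors are at least $4F^2$, $4F^2$ and $12F^2$. Define

$$\beta_*=\min\Big(\Lambda,\frac1{2F}\Big),\qquad\sigma=\beta_*\|C\|_2\ge\frac{\beta_*F^3}3 .$$

*Second moment.* At fixed $\beta$, the mean of $\Delta^2$ is $\|[Y_0,U]\|_2^2$. Evaluate this in the eigenbasis $|\mu\rangle$ of $F_n$ and average over $\beta$. With $\zeta=\mu^2-\mu'^2$,

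$$\mathbb E\Delta^2=\frac1N\sum_{\mu,\mu'}|\langle\mu|Y_0|\mu'\rangle|^2\;2\Big(1-\frac{\sin\Lambda\zeta}{\Lambda\zeta}\Big).$$

Only terms with $|\mu-\mu'|\le2$ contribute, so $|\zeta|\le4F$ and $|\beta_*\zeta|\le\min(|\Lambda\zeta|,2)$. Also $2(1-\sin y/y)\ge\min(|y|,2)^2/4$. This follows from the Taylor series for $|y|\le2$ and from $|\sin y/y|\le1/2$ otherwise. Hence

$$\mathbb E\Delta^2\ge\beta_*^2\|C\|_2^2/4=\sigma^2/4.\tag{13}$$

*Fourth moment.* If $\Lambda>1/(2F)$, then $|\Delta|\le F^2\le6\sigma$, so $\mathbb E\Delta^4\le36\sigma^2\,\mathbb E\Delta^2$.

If $\Lambda\le1/(2F)$, then $\beta\le\beta_*=\Lambda$. At fixed $\beta$, the mean of $\Delta^4$ is $\|[Y_0,[Y_0,U]]\|_2^2$. Differentiating $\exp(i\beta e^{ixY_0}Y_1e^{-ixY_0})$ twice at $x=0$ with Duhamel's formula gives

$$\|[Y_0,[Y_0,U]]\|_2\le\beta^2\|C\|\,\|C\|_2+\beta\|[Y_0,C]\|_2\le\sigma\big(\sqrt2\,\beta_*F^3+4F\big).$$

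Here $\|[Y_0,C]\|_2\le4F\|C\|_2$, because $C$ changes $m$ by at most two. Since $\beta_*F^2\ge76$, the bracket is at most $\frac32\beta_*F^3\le\frac92\sigma$.

By (13), both cases give $\mathbb E\Delta^4\le81\sigma^2\,\mathbb E\Delta^2$.

*Conclusion.* The Paley–Zygmund inequality yields

$$\Pr\Big(|\Delta|\ge\frac\sigma4\Big)\ge\Pr\Big(\Delta^2\ge\frac{\mathbb E\Delta^2}4\Big)\ge\frac9{16}\,\frac{(\mathbb E\Delta^2)^2}{\mathbb E\Delta^4}\ge\frac1{576}.$$

If $\Lambda>1/(2F)$, then $\Lambda\sigma/4\ge\Lambda F^2/24\ge76/24>\pi$. Otherwise $76\le\Lambda F^2\le F/2$, so $F\ge152$ and (3) gives $\Lambda F^{3/2}\ge6.9$. Then $\Lambda\sigma/4\ge\Lambda^2F^3/12>\pi$. This proves (12) and hence (11).

### 1.4 Entanglement sequence and decoder; proof of Result 1

Let $k$ be a positive integer, to be fixed below. Let $\ell$ be the least power of three with $\ell\ge(2/\tau)\ln4k$, and let $L$ be the least power of three with $L\ge2k\ell$.

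*Testing.* Each attempt begins with fresh random settings as in Section 1.2. Prepare $|S\rangle$, apply $W_\ell$ and detect. Then do the same with $W_\ell^\dagger$. Repeat this pair $k$ times, and accept if all $2k$ detections are bright. By (10), acceptance applies to the molecule the operator

$$H=(1-y)^k,\qquad y=(1-t)^\ell .$$

The frame is random, so by Schur's lemma the acceptance probability within a level is $\mathbb E\,\mathrm{tr}(H^2)/N$. This holds for every state of that level, including the state left by earlier failed attempts.

In an accessible level, (11) and $0\le t\le1$ show that a randomly chosen eigenvalue of $t$ is at least $\tau/2$ with probability at least $\tau/2$. For such eigenvalues $y\le1/(4k)$ and $H^2\ge1/2$. Each attempt is therefore accepted with probability at least $\tau/4$. We allow up to $R=\lceil4\lambda/\tau\rceil$ attempts, and all of them fail with probability at most $P_\Theta+\varepsilon$.

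*Entangling.* After the first acceptance, prepare $(|D\rangle+|S\rangle)/\sqrt2$ and apply $W_L$ with the same settings. Let $\psi$ purify the molecular state before that attempt, and put $v=H\psi$ without normalizing. By (10),

$$\big\|W_L|S\rangle v-|S\rangle M_Lv\big\|^2=\langle\psi|H^2(1-t)^L|\psi\rangle\le\max_{0\le y\le1}[y(1-y)]^{2k}=\delta^2,\tag{14}$$

where $\delta=4^{-k}$. Up to a vector of norm $\delta/\sqrt2$, the joint state is

$$\frac1{\sqrt2}\big(|D\rangle\,v+|S\rangle\,M_Lv\big).$$

*Decoding.* Take a fresh atom in $|D\rangle$. Let $\Sigma$ change the sign of $|D_\pm\rangle$, and set $Z=W_L^\dagger\Sigma W_L$. The operator $Z$ is trivial on $|D\rangle$, and (14) and (10) give

$$\|Z|S\rangle v-|S\rangle v\|\le2\delta,\qquad\|Z|S\rangle M_Lv+|S\rangle M_Lv\|=2\|M_L^2v\|\le2L\nu .$$

Apply $Z$ between two Hadamard rotations on $\{D,S\}$. This keeps $|D\rangle v$ fixed with error at most $\sqrt2\delta$, and sends $|D\rangle M_Lv$ to $|S\rangle M_Lv$ with error at most $\sqrt2L\nu$. Finally apply $W_L^\dagger$, which sends $|S\rangle M_Lv$ to $|S\rangle v$ with error at most $\delta$.

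The final vector is thus $(|DD\rangle+|SS\rangle)\,v/\sqrt2$, with a total error of norm at most $3\delta+L\nu$. In each attempt, the joint probability of accepting and then ending outside the Bell state is at most $(3\delta+L\nu)^2$. This estimate holds in all levels, accessible or not.

If all attempts fail, leave both atoms in $|D\rangle$, which has fidelity $1/2$. Altogether

$$\mathcal F_2\ge1-R(3\delta+L\nu)^2-\tfrac12(P_\Theta+\varepsilon).$$

Choose first $k$ and then $r$ minimal such that $3\delta$ and $L\nu$ are each at most $(\varepsilon/8R)^{1/2}$. This gives (4). Here $R$, $k$ and $r$ are $O(\lambda)$, while $\ell=O(\ln\lambda)$ and $L\le6k\ell$. The number of gates is at most $(2k\ell R+4L)(4r+1)=O(\lambda^3\ln\lambda)$. ∎

### 1.5 Entanglement of dimension $d$; proof of Result 2

Fix a frame, take $\mathbf n$ as above, and put

$$a=\sqrt{\eta F_0/d},\qquad V=e^{iaQ_z},\qquad U=e^{iaQ_{\mathbf n}},\qquad\xi=ia^2[Q_z,Q_{\mathbf n}].$$

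The bound $\|C\|\le\sqrt2F^3$ gives $\|\xi\|\le\sqrt2/d$. Below, $o(1)$ refers to the operator norm as $F_0\to\infty$ at fixed $d,\varepsilon,\eta$. The argument applies to every sequence of allowed levels, so the convergence is uniform over them.

Double commutators of $Y_0$ and $Y_1$ are polynomials of degree at most four in the spin components. Those of $Q_z$ and $Q_{\mathbf n}$ are therefore $O(F^{-2})$. Since $a^3F^{-2}\to0$, the operator $\xi$ commutes with $aQ_z$ and $aQ_{\mathbf n}$ up to $o(1)$, and Taylor's formula gives $U^{-j}aQ_zU^j=aQ_z+j\xi+o(1)$. For $|j|<d$ it follows that

$$U^{-j}VU^j=Ve^{ij\xi}+o(1),\qquad[V,\xi]=o(1),\qquad[U,\xi]=o(1).\tag{15}$$

Normalized traces of polynomials in $\mathbf F/F$ converge to the corresponding averages over unit vectors $\boldsymbol\Omega$ [20]. The eigenvalue distribution of the bounded operator $iC/F^3$ thus converges to the distribution of $-2\sqrt2\,\Omega_y\Omega_z\Omega_n$, which gives zero weight to the value zero. The operator $d\,\xi$ is $iC/F^3$ times a factor of at least $\eta^3/4$.

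Put $\epsilon'=\varepsilon/5$. By the preceding paragraph there is a number $w_0(\varepsilon,\eta)\in(0,1)$ such that, with $w=w_0/d$ and $F_0$ large, at most a fraction $\epsilon'^2$ of the eigenvalues of $\xi$ lie in $(-3w,3w)$.

*The sequence.* Estimate the eigenphase $x$ of $V$ with $q$ adaptive Ramsey measurements of $V^{2^{q-1}},\dots,V^2,V$ [21]. The outcome $\hat x$ is a multiple of $2\pi/2^q$ and has the Kraus operator

$$K_{\hat x}=2^{-q}\sum_{l=0}^{2^q-1}(Ve^{-i\hat x})^l .$$

An outcome at circular distance $z$ from $x$ has probability at most $\pi^2/(2^qz)^2$. Summing over outcomes, the distance exceeds $w/2$ with probability at most $8\pi^2/(2^qw)^2+2\pi/(2^qw)$. This is at most $\epsilon'^2$ for a choice $2^q=O(d)$, with a constant depending only on $\varepsilon$ and $\eta$.

Next prepare the atom in $d^{-1/2}\sum_j|j\rangle$ and apply $\sum_j|j\rangle\langle j|\otimes U^j$. This is one gate (2) with $\theta=(d-1)a$. The total exposure is below $(2^q+d)a$, which gives (5).

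*The decoder.* Choose continuous functions $p$ and $h$ with values in $[0,1]$. The function $p$ on the circle equals one within $w/2$ of $\hat x$ and vanishes beyond distance $w$. The function $h$ vanishes on $[-2w,2w]$ and equals one outside $(-3w,3w)$. Set $P=h(\xi)p(V)$. By (15) and polynomial approximation,

$$P^\dagger U^jP=U^j\,p(Ve^{ij\xi})\,h(\xi)^2\,p(V)+o(1).$$

For $0<|j|<d$, the product after $U^j$ vanishes when $V$ and $\xi$ are numbers, because $h(\xi)\ne0$ forces $2w<|j\xi|\le\sqrt2$. Bounded matrix sequences modulo those tending to zero in norm form a $C^*$-algebra. In it $V$ and $\xi$ commute, so their joint functional calculus gives $P^\dagger U^jP=o(1)$.

The operator $E=\sum_j|j\rangle\otimes P^\dagger U^{-j}$ therefore satisfies $EE^\dagger=1\otimes P^\dagger P+o(1)$, and $\|E\|\le1+o(1)$. After division by $\max(1,\|E\|)$, it is a Kraus operator of a decoder. Taking the direct sum over levels gives a single decoder for the whole state.

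Applying $E$ to $d^{-1/2}\sum_j|j\rangle U^jv$ and projecting on $|\Phi_d\rangle$ leaves exactly $P^\dagger v$. Within each level, therefore,

$$\mathcal F_d\ge\sum_{\hat x}\|P^\dagger K_{\hat x}\|_2^2-o(1).$$

The choice of $q$ gives $\sum_{\hat x}\|(1-p(V))K_{\hat x}\|_2^2\le\epsilon'^2$. Since $\sum_{\hat x}K_{\hat x}K_{\hat x}^\dagger=1$, the choice of $w$ gives $\sum_{\hat x}\|(1-h(\xi))K_{\hat x}\|_2^2\le\epsilon'^2$. The triangle inequality now yields $\mathcal F_d\ge(1-2\epsilon')^2-o(1)$, which exceeds $1-\varepsilon$ for large $F_0$. ∎

### 1.6 Limits set by the exposure; proof of Result 3

It suffices to treat one level, since telling the decoder $\gamma$ can only help. If $F\le1/2$, the gates do not entangle. Let $F\ge1$, and include all measurement records and random choices in a purified apparatus. The protocol is then an isometry $K$ from the molecule to the apparatus and the molecule.

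Write $\nabla X$ for the column of commutators $[F_c,X]$, with $c=x,y,z$, and put $j_2=F(F+1)\ge2$. The operator $(\nabla F_z^2)^\dagger\nabla F_z^2=\{F_x,F_z\}^2+\{F_y,F_z\}^2$ is diagonal, with eigenvalues

$$-4m^4+(4j_2-5)m^2+j_2\le\frac{(4j_2-5)^2}{16}+j_2\le j_2^2 .$$

Thus $\|\nabla Q_{\mathbf n}\|\le|\kappa|$ for every $\mathbf n$.

Parametrize each run by its accumulated exposure, padding with $G=0$ up to $A$. The generator is then block diagonal in the record, with blocks $\pm G\otimes Q_{\mathbf n}$. Operations on the apparatus commute with $\mathbf F$. The product rule and Duhamel's formula give

$$\|\nabla K\|_2\le\|\nabla K\|\le|\kappa|A.\tag{16}$$

Let $|\boldsymbol\Omega\rangle$ be the spin coherent state with $\boldsymbol\Omega\cdot\mathbf F=F$. For the normalized measure on the sphere [20],

$$\int|\boldsymbol\Omega\rangle\langle\boldsymbol\Omega|\,d\Omega=\frac1N,\qquad\int\Omega_c\,|\boldsymbol\Omega\rangle\langle\boldsymbol\Omega|\,d\Omega=\frac{F_c}{N(F+1)} .$$

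Expanding the commutators gives $\|\nabla K\|_2^2=2j_2-\frac2N\sum_c\mathrm{tr}(F_cK^\dagger F_cK)$. Combining these identities with (16),

$$\bar n:=\int\langle\boldsymbol\Omega|K^\dagger(F-\boldsymbol\Omega\cdot\mathbf F)K|\boldsymbol\Omega\rangle\,d\Omega=\frac{\|\nabla K\|_2^2}{2(F+1)}\le\frac{\kappa^2A^2}{2(F+1)}.\tag{17}$$

The operator $F-\boldsymbol\Omega\cdot\mathbf F$ has the simple eigenvalues $0,1,\dots,2F$. Let $k=\lfloor d/2\rfloor$, and let $e_\Omega$ be the weight of $K|\boldsymbol\Omega\rangle$ on eigenvalues at least $k$. By Markov's inequality, the average of $e_\Omega$ is at most $\bar n/k$.

The state $K|\boldsymbol\Omega\rangle$ lies within trace distance $\sqrt{e_\Omega}$ of a state of Schmidt rank at most $k$. From such a state, local operations and classical communication reach fidelity at most $k/d\le1/2$ with $|\Phi_d\rangle$ [22]. Averaging over $\boldsymbol\Omega$ gives $\mathcal F_d\le\frac12+\sqrt{\bar n/k}$. Together with (17), $2k\ge d-1$ and $\mathcal F_d\le1$, this proves (6).

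For the second statement, embed spin $F+1$ in the product of spin $F$ and a spin 1 with operators $\mathbf I$. Its coupling is the restriction of

$$Q'_{\mathbf n}=s+\kappa\,\frac{(F_n+I_n)^2}{(F+1)(F+2)} .$$

Comparing eigenvalues with those of the spin-$F$ coupling gives

$$\|Q'_{\mathbf n}-Q_{\mathbf n}\otimes1\|\le|\kappa|\,\frac{(2F+1)+2F}{(F+1)(F+2)}\le\frac{4|\kappa|}{F+2}.$$

By Duhamel's formula, replacing $Q'_{\mathbf n}$ with $Q_{\mathbf n}\otimes1$ throughout the protocol changes the final state by at most $4|\kappa|A/(F+2)$ in trace distance. After the replacement, the apparatus interacts only with the spin-$F$ factor. The initial state of that factor is rotation invariant and hence maximally mixed, so the record is exactly that of the level $F$. ∎

## 2 Data availability

This work is theoretical and produced no data. Experimental values are quoted from the cited papers.

## 3 Code availability

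No code or numerical simulation was used.
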